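\documentclass[fleqn,twoside]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\al}{\hat\alpha}
\newcommand{\mg}{M_{3/2}}

\title{Hidden sector gauge groups from bino dark matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we determine which hidden sectors of the K\"ahler-stabilized heterotic (BGW) models are compatible with a thermal bino. We first show that the relic density and the LHC gluino limit force the one-loop beta function coefficient of the condensing group to be 5 or 6, whatever the group, its matter and its cubic couplings. Only 5 survives if the higgsino threshold correction is small. This excludes the region favored by the original dark matter analysis. We then compute the condensate from the microscopic couplings and bound a ratio $\zeta$ of hidden Yukawa couplings for every simple subgroup of $E_8$. For the standard string coupling no hidden sector works with $\zeta\leq45$, and $E_7$ is the only group that can work with $\zeta\leq200$. The hidden matter is not assumed to lie in fundamental representations.
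\end{abstract}

\section{Introduction}

This paper uses dark matter to identify the hidden sector of the Bin\'etruy--Gaillard--Wu (BGW) models \cite{BGW}, in which gaugino condensation leads to non-universal gaugino masses. Let the condensing group have adjoint Casimir $C_+$ and matter of total index $T_+$, and let $\beta_+=3C_+-T_+$. We find that a thermal bino requires $\beta_+=5$ or $6$, for arbitrary matter and arbitrary cubic couplings.

Such a small $\beta_+$ must still produce a large enough condensate. We show that this requires $C_+\geq6$, together with a hierarchy $\zeta$ among the hidden Yukawa couplings. When one singlet $\Phi$ has a self-coupling $\kappa\Phi^3$ and gives the charged matter a mass $y\Phi$, the hierarchy is $\zeta=|y^3/\kappa|$. We find $\zeta>45$ in all cases, and $\zeta>200$ unless the group is $E_7$.

The idea of reading the hidden sector from the relic density is due to Birkedal-Hansen and Nelson \cite{Talk,BN}. They found that bino--wino coannihilation prefers $b_+=\beta_+/24\pi^2\approx0.036$, that is $\beta_+\approx8.5$. With an effective Yukawa coupling between 0.1 and 10, this left $SO(12)$, $SO(14)$, $SO(16)$, $E_6$ and $E_7$. They could single out one group, $SO(16)$, only by restricting the matter to fundamentals, and that restriction removed $E_7$. The later study \cite{KNG} scanned $3\leq\beta_+\leq90$ and gravitino masses up to 10 TeV, treating the two as independent. Recent work on coannihilation with non-universal masses \cite{Recent} takes the high-scale gaugino masses as inputs.

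The closest earlier result on the spectrum comes from a different model. Harigaya, Kaneta and Matsumoto \cite{HKM} added a Peccei--Quinn sector to anomaly mediation. Neglecting the higgsino threshold, they found that all three gauginos coannihilate for a domain wall number near 5. At lowest order that number enters the masses just as $\beta_+$ does, and the pattern is that of mirage mediation \cite{Mirage}. Here we derive the allowed range of $\beta_+$ at next-to-leading order with the higgsino threshold included, and turn it into a classification of hidden sectors.

We work in the setting of \cite{Talk}. A single condensate dominates, only the dilaton breaks supersymmetry, the vacuum energy vanishes, and the string coupling is $g^2=1/2$. Hidden sector {\it vev}s are small compared with the reduced Planck mass $M_P$. The sfermions lie at the gravitino mass $\mg$, and the heavy Higgs mass $m_A$ is within a factor of two of it. The lightest superpartner (LSP) is a stable bino with a standard thermal history, and the higgsinos are much heavier. We write $m_1$, $m_2$ and $m_3$ for the bino, wino and gluino pole masses.

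Two published results serve as inputs. First, such a bino has $\Omega h^2\leq0.12$ only if it coannihilates. With the wino this requires $m_2-m_1\lesssim30$ GeV and $m_1\lesssim3$ TeV \cite{HKM,NOS}. With the gluino it requires a splitting of order 100 GeV and $m_1\lesssim8$ TeV \cite{HKM,ELO}. We use the looser condition that one of the following holds:
\begin{equation}
\begin{aligned}
&\text{(a)}\quad m_2-m_1\leq40\ \text{GeV}\quad\text{and}\quad m_1\leq3.1\ \text{TeV},\\
&\text{(b)}\quad m_3-m_1\leq250\ \text{GeV}\quad\text{and}\quad m_1\leq10\ \text{TeV}.
\end{aligned}
\label{relic}
\end{equation}
The extra room allows for electroweak mass shifts of a few GeV, which we neglect. Since only an upper limit on $\Omega h^2$ is used, our conclusions also hold if the bino is just part of the dark matter. Second, the LHC gluino searches \cite{LHC} conservatively imply
\begin{equation}
m_1\geq0.8\ \text{TeV}\quad\text{or}\quad m_3\geq1.8\ \text{TeV}.
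\label{lhc}
\end{equation}

The hidden sector enters the gaugino masses through one number, as we now recall \cite{BGW,KL}. Let $s$ be the dilaton, with $\mathrm{Re}\,s=1/g^2$. Give the hidden fields, of index $T_i$, any $R$-charges $R_i$ under which the tree superpotential has charge 2. The anomaly then assigns charge $2[C_++\sum_iT_i(R_i-1)]$ to $e^{-8\pi^2s}$. The vacuum superpotential has charge 2, so
\begin{equation}
W\propto e^{-s/b_+},\qquad b_+=\frac{\beta_+}{24\pi^2},\qquad
\beta_+=3C_++3\sum_iT_i(R_i-1).
\label{beta}
\end{equation}
Cubic couplings have $R_i=2/3$ and give $\beta_+=3C_+-T_+$, which anomaly cancellation makes an integer. A pure gauge theory, or one whose matter has explicit masses, gives $\beta_+=3C_+$. For now we allow any real $0<\beta_+\leq90$, the upper end being pure $E_8$. With $K_s=-\ell$ and $\ell=1/4$, vanishing vacuum energy means $K^{s\bar s}(1/b_++\ell)^2=3$. The dilaton $F$-term is $K^{s\bar s}(1/b_++\ell)\mg$, and therefore
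\begin{equation}
8\pi^2F^s=\hat\beta\,\mg,\qquad \hat\beta=\frac{\beta_+}{1+b_+\ell}.
\end{equation}

The wino corridor in (\ref{relic}) is only a few percent wide, so the lowest-order gaugino masses used in \cite{Talk} are not accurate enough. We start instead from the exact relation \cite{KL}
\begin{equation}
\frac{8\pi^2}{g_a^2}+C_a\ln g_a^2=8\pi^2\,\mathrm{Re}\,s+\frac{B_a}{2}\ln\frac{M_P^2}{Q^2}
+\frac{T_a-C_a}{2}K-\sum_iT_a^i\ln Z_i(Q).
\label{KLrel}
\end{equation}
Here $C_a=(0,2,3)$, $T_a=\sum_iT_a^i=(33/5,7,6)$ and $B_a=T_a-3C_a$. Thresholds that depend only on the K\"ahler moduli are omitted, since those fields have no $F$-terms. Following \cite{AGLR}, we take the $F$-component $\mathcal D$ of both sides. We have $\mathcal D\ln g_a^2=-M_a$, $\mathcal D\,\mathrm{Re}\,s=F^s/2$ and $\mathcal DK=-\ell F^s$, while the compensator gives $\mathcal D\ln M_P^2=\mg$. Writing $\al_a=g_a^2/16\pi^2$ and $b_a'=(C_a-T_a)/8\pi^2$, we obtain
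\begin{equation}
\left(\al_a^{-1}-2C_a\right)M_a=\left[\hat\beta(1+b_a'\ell)+B_a\right]\mg-2\sum_iT_a^i\,\mathcal D\ln Z_i .
\label{Mexact}
\end{equation}
Dropping $2C_a$ and the last term gives back the formula of \cite{Talk,GNW}.

The last term is needed only at one loop. Let $Q_0=5\times10^{17}$ GeV be the string scale and $C_b^i$ the Casimir of field $i$. The gauge interactions give $\ln Z_i=\sum_b(2C_b^i/B_b)\ln[\al_b(Q)/\al_b(Q_0)]$. At this order
\[
\mathcal D\ln\al_b(Q)=-\al_b(Q)(\hat\beta+B_b)\mg,\qquad
\mathcal D\ln\al_b(Q_0)=-\al_b(Q_0)\hat\beta\mg ,
\]
because $Q_0$ scales with the compensator. The right side of (\ref{Mexact}) is then $[\hat\beta(1+\epsilon_a)+B_a+\delta_a]\mg$, where
\begin{equation}
\epsilon_a=b_a'\ell+\sum_bN_{ab}\frac{\al_b(Q)-\al_b(Q_0)}{B_b},\qquad
\delta_a=\sum_bN_{ab}\al_b(Q)-Y_a\al_t(Q),
\end{equation}
\begin{equation}
N_{ab}=4\sum_iT_a^iC_b^i=\begin{pmatrix}199/25&27/5&88/5\\9/5&21&24\\11/5&9&32\end{pmatrix},
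\qquad Y_a=(26/5,\,6,\,4).
\end{equation}
We have included the usual two-loop top Yukawa term in $\delta_a$, with $\al_t=y_t^2/16\pi^2\approx0.0035$. Its effect on $\epsilon_a$ is about $0.003$ and is counted as an error below. At $Q=100$ TeV we have $\al_a^{-1}=(685,404,189)$, which runs to $(299,346,364)$ at $Q_0$. Hence $\epsilon_a=(-0.040,-0.046,-0.041)$ and $\delta_a=(0.10,0.16,0.18)$.

Integrating out the higgsinos and heavy Higgs bosons adds $(3/5,1,0)\,\lambda\mg$ to the right side of (\ref{Mexact}) \cite{GLMR}, where
\begin{equation}
\lambda\mg=\frac{\mu\,m_A^2\sin2\beta}{\mu^2-m_A^2}\ln\frac{\mu^2}{m_A^2}.
\end{equation}
We take $\mu$ real. With $z=\ln(|\mu|/m_A)$ the magnitude of this expression is $m_A\sin2\beta\;z/\sinh z$, which is at most $m_A\sin2\beta$. We assume $|\lambda|\leq1$. This holds for every $\mu$ if $m_A\sin2\beta\leq\mg$, for instance if $\tan\beta\geq3$ and $m_A\leq1.6\,\mg$. Collecting terms, the right side becomes $X_a\mg$ with
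\begin{equation}
X_1=0.960\,\hat\beta+6.70+0.6\lambda,\qquad
X_2=0.954\,\hat\beta+1.16+\lambda,\qquad
X_3=0.959\,\hat\beta-2.82 .
\label{X}
\end{equation}

It remains to pass to pole masses. With the sfermions at $Q=\mg$, the one-loop self-energy \cite{Pole} multiplies $M_a$ by $1+\al_a[5C_a-3+3C_a\ln(Q^2/m_a^2)]$. The left side of (\ref{Mexact}) supplies a further $2C_a\al_a$, and converting the coupling from $\overline{\rm DR}$ to $\overline{\rm MS}$ supplies $C_a\al_a/3$. We sum the logarithms in the theory below $\mg$. There $d\ln M_a/d\ln Q=-6C_a\al_a$ and $d\ln\al_a/d\ln Q=2\bar B_a\al_a$, with $\bar B_a=(41/10,-11/6,-5)$. The result is
\begin{equation}
\frac{m_a}{\mg}=\al_a|X_a|\,(1+u_a\al_a)\left[1-2\bar B_a\al_a\ln\frac{\mg}{m_a}\right]^{p_a},
\label{pole}
\end{equation}
where $u_a=22C_a/3-3=(-3,35/3,19)$ and $p_a=-1-3C_a/\bar B_a=(-1,25/11,4/5)$. In (\ref{pole}), $\al_a$ is the Standard Model coupling at the scale $m_a$. The measured values \cite{SM} give
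\begin{equation}
\al_1^{-1}=723-8.2\,t_1,\qquad \al_2^{-1}=387+6.33\,t_2,\qquad \al_3^{-1}=141+14\,t_3,\qquad
t_a=\ln\frac{m_a}{\rm TeV}.
\label{couplings}
\end{equation}

We need the ratios $R_2=m_2/m_1$ and $R_3=m_3/m_1$. Near the corridor we estimate the neglected terms in $R_2$ as follows:
\begin{itemize}
\item 0.2\% from the rest of the Higgs--higgsino loop, whose logarithms of $\mu$ and $m_A$ largely cancel against the thresholds in $\al_a$;
\item 0.3\% from the variation of $\epsilon_a$ and $\delta_a$ with $\mg$ and $y_t$;
\item 0.2\% from the top Yukawa term in $\epsilon_a$;
\item 0.3\% from splittings among the sfermions;
\item 0.5\% from two-loop terms below $\mg$.
\end{itemize}
We add these linearly and allow 1.5\% on $R_2$. For $R_3$, where the strong coupling enters, we allow 10\%.

The spectrum of \cite{HKM} provides a check. Its lowest-order boundary condition corresponds to $X_a=(11.6,6,2)$, without the $2C_a$ in $u_a$. At $\mg=250$ TeV, equation (\ref{pole}) then gives $(4.26,4.20,4.04)$ TeV, against the published $(4.25,4.21,4.22)$ TeV. Both ratios agree within our allowances.

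\begin{table}[t]
\centering
\begin{tabular}{ccccccc}
\hline
Point & $\beta_+$ & $\lambda$ & $m_1$ (TeV) & $\mg$ (TeV) & $R_2$ & $R_3$\\
\hline
$A$ & 90 & $-1$ & 0.3 & 2.5 & 1.85 & 5.07\\
$B$ & 2.2 & $+1$ & 0.3 & 22 & 0.946 & 0.68\\
$C$ & 2.2 & $-1$ & 0.3 & 26 & 0.586 & 0.76\\
$D$ & 4 & $-1$ & 0.3 & 21 & 0.839 & 0.86\\
$E$ & 8.5 & $-1$ & 0.7 & 34 & 1.164 & 2.29\\
$F$ & 7 & $-1$ & 0.7 & 38 & 1.076 & 1.93\\
$G$ & 7 & $-1$ & 3.1 & 166 & 1.030 & 1.64\\
$H$ & 6 & $+0.3$ & 0.8 & 44 & 1.141 & 1.51\\
$I$ & 6 & $+0.3$ & 10 & 535 & 1.061 & 1.15\\
$J$ & 5 & $0$ & 1.5 & 90 & 1.021 & 1.08\\
$K$ & 6 & $-0.7$ & 1.5 & 86 & 1.016 & 1.46\\
\hline
\end{tabular}
\caption{\small Gaugino Mass Ratios in the BGW Models. Each row is a direct evaluation of (\ref{X})--(\ref{couplings}). Points $A$ to $I$ bound the excluded regions, and $J$ and $K$ lie in the surviving ones.}
\label{points}
\end{table}

We can now bound $\beta_+$ using the points in Table~\ref{points}. Each $m_a/\mg$ is proportional to $|X_a|$ up to slowly varying logarithms, so the trends follow from (\ref{X}). The ratio $R_2$ increases with $\beta_+$ and with $\lambda$. The ratio $R_3$ decreases with $\lambda$. It falls from about 3 at $\beta_+=0$ to zero near $\beta_+=3$, and increases thereafter. Both ratios decrease slowly with $m_1$. In every step below we shift the ratios by their full errors in the unfavorable direction.

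Point $A$ has the largest $R_3$ at $m_1=0.3$ TeV, and even there $m_3<1.7$ TeV. So (\ref{lhc}) requires $m_1>0.3$ TeV. For $\beta_+\leq2.2$, point $B$ then shows that the wino is lighter than the bino. For $2.2\leq\beta_+\leq4$, points $C$ and $D$ show that the gluino is. A bino LSP therefore needs $\beta_+>4$.

Next suppose that $m_1<0.7$ TeV. If $\beta_+\leq8.5$, point $E$ gives $m_3<1.8$ TeV, which violates (\ref{lhc}). If $\beta_+\geq8.5$, the same point gives $m_2-m_1>0.146\,m_1>43$ GeV, so (a) fails. Condition (b) fails too, because (\ref{lhc}) puts the gluino above 1.8 TeV. Thus $m_1\geq0.7$ TeV in all cases.

Now let $\beta_+\geq7$. The wino splitting is smallest for $\beta_+=7$ and $\lambda=-1$. Since $R_2$ is nearly linear in $\ln m_1$, the splitting is concave in $m_1$ and is smallest at an end of the range $0.7$--$3.1$ TeV. Points $F$ and $G$ give at least 41 and 45 GeV at these ends, so (a) fails. It also fails for $\beta_+=6$ with $\lambda\geq-0.3$, where $X_2/X_1\geq0.534$ exceeds the value $0.532$ at $F$ and $G$.

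For the gluino, (\ref{lhc}) leaves only $0.8\ {\rm TeV}\leq m_1\leq10$ TeV. The same concavity argument applies, and points $H$ and $I$ give splittings of at least 280 and 340 GeV. So (b) fails for $\beta_+=6$ with $\lambda\leq0.3$. It also fails for $\beta_+\geq7$ with any $|\lambda|\leq1$, where $X_3/X_1\geq0.275$ exceeds the value $0.230$ at $H$ and $I$.

We conclude that $4<\beta_+<7$. For cubic couplings this means
\begin{equation}
\beta_+=5\ \text{or}\ 6\quad\text{for }|\lambda|\leq1,\qquad\qquad
\beta_+=5\quad\text{for }|\lambda|\leq0.3 .
\label{window}
\end{equation}
No property of the hidden group, its matter or the size of its couplings has been used. The region $\beta_+\approx8.5$ preferred in \cite{Talk,BN} is excluded, as is $E_6$ with nine $\mathbf{27}$s, which has $\beta_+=9$. Neither value in (\ref{window}) can be removed with our inputs, since points $J$ and $K$ satisfy both (\ref{relic}) and (\ref{lhc}). For these two values $m_1/\mg$ lies between 0.016 and 0.0194, so that
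\begin{equation}
35\ {\rm TeV}<\mg<650\ {\rm TeV}.
\label{grav}
\end{equation}

We now ask which groups can combine (\ref{window}) with (\ref{grav}). The condensate formula of \cite{BGW,BN} rests on anomaly matching, which leaves a constant undetermined. We therefore work from the microscopic theory. The mechanism, in which a singlet {\it vev} gives mass to the hidden matter, goes back to \cite{CLMR,KL}. We apply it to arbitrary groups and representations, and keep the normalization.

Let the hidden group be a simple subgroup of $E_8$ at level one, with an arbitrary cubic superpotential and any number of singlets. Its scale is
\begin{equation}
|\Lambda|^{\beta_+}=Q_0^{\beta_+}\,g^{-2C_+}e^{-8\pi^2/g^2},
\label{Lambda}
\end{equation}
where $g$ is the hidden coupling at $Q_0$ and the fields are canonically normalized there. The {\it vev}s $\phi$ may leave the group unbroken, or they may break it, as chiral matter requires. We consider the vacua in which the condensate can be calculated. In these a simple unbroken factor $\mathcal H$ of embedding index one condenses, and every field charged under $\mathcal H$ is massive, with mass at most $Q_0$. Any breaking occurs above the condensation scale.

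Put $n=C_+-C_{\mathcal H}$, so that $n=0$ when the group is unbroken. The massive vector multiplets have masses $gv_j$ and indices $T_j$ under $\mathcal H$, with $\sum_jT_j=n$. They absorb chiral multiplets of total index $n$. The remaining chiral multiplets have total index $T_+-n$, and we call the index-weighted geometric mean of their masses $\bar m$. In the $\overline{\rm DR}$ scheme no extra factors arise when these states are integrated out \cite{FP}. The condensate $\sigma=\langle{\rm tr}\,\lambda\lambda\rangle/16\pi^2$ then obeys
\begin{equation}
D_{\mathcal H}\,|\sigma|^{C_{\mathcal H}}=|\Lambda|^{\beta_+}\,\bar m^{\,T_+-n}\prod_jv_j^{-2T_j}.
\label{match}
\end{equation}
This is exact for $n=0$, and is the weak-coupling result for $n>0$. The constant is known for every simple group \cite{DHK}:
\begin{equation}
\begin{gathered}
D_{SU(N)}=1,\qquad D_{SO(N)}=2^{N-6},\qquad D_{USp(2N)}=2^{1-N},\\
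D_{G_2}=4/3,\qquad D_{F_4}=54,\qquad D_{E_6}=1728,\qquad D_{E_7}=2^{14}3^6 .
\end{gathered}
\end{equation}
The largest symplectic subgroup of $E_8$ is $USp(8)$, so $D_{\mathcal H}\geq1/8$.

The effective superpotential is $W=W_0(\phi)+C_{\mathcal H}\sigma(\phi)$, where $W_0$ is the cubic tree superpotential evaluated on the {\it vev}s. All the masses are linear in $\phi$, so $\sigma^{C_{\mathcal H}}$ is homogeneous of degree $T_+-3n$. Stationarity under an overall rescaling of $\phi$ gives
\begin{equation}
3W_0+(T_+-3n)\,\sigma=0,\qquad\text{hence}\qquad W=\frac{\beta_+}{3}\,\sigma .
\label{euler}
\end{equation}
Since $\mg=|W|/M_P^2$, the gravitino mass fixes the size of the condensate:
\begin{equation}
\eta\equiv\ln\frac{Q_0^3}{|\sigma|}=\ln\frac{\beta_+Q_0^3}{3\mg M_P^2}
=26.07+\ln\frac{\beta_+}{3}-\ln\frac{\mg}{100\ {\rm TeV}} .
\end{equation}
By (\ref{window}) and (\ref{grav}), $\eta\leq27.82$. We define the Yukawa hierarchy by
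\begin{equation}
\zeta\equiv\frac{\bar m^3}{|W_0|}=\frac{3\rho}{T_+-3n},\qquad \rho\equiv\frac{\bar m^3}{|\sigma|},
\label{zeta}
\end{equation}
where the second form follows from (\ref{euler}). Note that $T_+-3n=3C_{\mathcal H}-\beta_+\geq0$. The overall size of the {\it vev}s cancels in $\zeta$, which is therefore a ratio of Yukawa couplings. For one singlet it is the $|y^3/\kappa|$ quoted earlier.

Breaking above the condensation scale means $v_j^3\geq|\sigma|$, so the product in (\ref{match}) is at most $|\sigma|^{-2n/3}$. Substituting $\bar m^3=\rho|\sigma|$, the powers of $|\sigma|$ combine to $C_{\mathcal H}+n-T_+/3=\beta_+/3$. Thus $D_{\mathcal H}|\sigma|^{\beta_+/3}\leq|\Lambda|^{\beta_+}\rho^{(T_+-n)/3}$. Using (\ref{Lambda}), we arrive at
\begin{equation}
(T_+-n)\ln\rho\;\geq\;\frac{24\pi^2}{g^2}+3C_+\ln g^2+3\ln D_{\mathcal H}-\beta_+\eta ,
\label{main}
\end{equation}
with equality when the group is unbroken.

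The first consequence of (\ref{main}) does not depend on the couplings. Since $\bar m\leq Q_0$ we have $\ln\rho\leq\eta$. Together with $T_++\beta_+=3C_+$ this gives
\begin{equation}
C_+(\eta-\ln g^2)\geq\frac{8\pi^2}{g^2}+\ln D_{\mathcal H}.
\label{Cbound}
\end{equation}
For $g^2=1/2$ we find $C_+\geq5.46$, that is $C_+\geq6$. Equation (\ref{Cbound}) also follows directly from (\ref{match}) for a pure gauge theory, or for one whose matter has explicit masses. Those theories have $\beta_+=3C_+$, so $4<\beta_+<7$ would require $C_+=2$. They are therefore all excluded.

The simple subgroups of $E_8$ with $C_+\geq6$ are $SU(6)$ to $SU(9)$, $SO(8)$ to $SO(16)$, $F_4$, $E_6$, $E_7$ and $E_8$ itself. Every representation of these four exceptional groups has an index divisible by 3, 3, 6 and 30, respectively. So $E_8$ cannot satisfy (\ref{window}), and the other three can do so only with $\beta_+=6$.

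\begin{table}[t]
\centering
\begin{tabular}{lccc@{\qquad}lccc}
\hline
Group & $C_+$ & $\beta_+=5$ & $\beta_+=6$ & Group & $C_+$ & $\beta_+=5$ & $\beta_+=6$\\
\hline
$E_7$ & 18 & -- & 1.73 & $SO(11)$ & 9 & 5.70 & 5.46\\
$SO(16)$ & 14 & 2.81 & 2.60 & $F_4$ & 9 & -- & 5.49\\
$SO(15)$ & 13 & 3.19 & 2.97 & $SU(8)$ & 8 & 6.61 & 6.38\\
$SO(14)$ & 12 & 3.64 & 3.41 & $SO(10)$ & 8 & 6.80 & 6.58\\
$E_6$ & 12 & -- & 3.50 & $SU(7)$ & 7 & 8.13 & 7.95\\
$SO(13)$ & 11 & 4.19 & 3.95 & $SO(9)$ & 7 & 8.30 & 8.13\\
$SO(12)$ & 10 & 4.86 & 4.61 & $SU(6)$ & 6 & 10.33 & 10.28\\
$SU(9)$ & 9 & 5.49 & 5.24 & $SO(8)$ & 6 & 10.47 & 10.43\\
\hline
\end{tabular}
\caption{\small Required Yukawa Hierarchy in the Hidden Sector. The entries are $\log_{10}\zeta$ for an unbroken group, from (\ref{zeta}) and (\ref{main}) with $g^2=1/2$ and $\mg=100$ TeV. For other gravitino masses $\zeta$ scales as $\mg^{\beta_+/T_+}$. A dash means that no matter content gives that $\beta_+$.}
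\label{groups}
\end{table}

For an unbroken group, (\ref{main}) determines $\zeta$, and the values are listed in Table~\ref{groups}. They depend on the matter only through $T_+$, and not on the number of singlets. Every entry is attained. It suffices to take vector-like fundamentals of total index $3C_+-\beta_+$ and one singlet with $|y^3/\kappa|=\zeta$. For the two groups with $C_+=6$ the matter then lies close to the string scale, at the edge of validity of the calculation. At the lowest gravitino mass in (\ref{grav}), $E_7$ needs $\zeta=47$ and every other group needs $\zeta>330$.

Breaking the group does not open a way around these values. We use $D_{\mathcal H}\geq1/8$ and $\eta\leq27.82$ in (\ref{main}), and consider three cases.
\begin{itemize}
\item For $C_+\leq14$ and $\beta_+=6$, the right side exceeds 271. Since $n\geq1$, we have $T_+-n\leq35$ and $T_+-3n\leq33$. Hence $\rho>2300$ and $\zeta>200$.
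\item For $C_+\leq14$ and $\beta_+=5$, the corresponding numbers are 299, 36 and 34. Hence $\zeta>350$.
\item For $E_7$, a proper subgroup has $C_{\mathcal H}\leq12$, so $n\geq6$. The numbers are 263, 42 and 30. Hence $\zeta>50$.
\end{itemize}
Combining the broken and unbroken vacua, we find for arbitrary matter that
\begin{equation}
\zeta>45\ \text{ for every hidden sector},\qquad\qquad
\zeta>200\ \text{ unless the group is }E_7 .
\label{final}
\end{equation}

The $E_7$ solution has $T_+=48$. In the absence of adjoint matter this means eight $\mathbf{56}$s. Because it has $\beta_+=6$, it also needs $|\lambda|>0.3$, and so predicts a low $\tan\beta$. A hidden $E_7$ with exactly eight $\mathbf{56}$s does occur in a heterotic standard model \cite{ADO}. There a $U(1)$ forbids the cubic couplings we need, so we do not claim a complete string realization.

We should be clear about the limits of these results. The window (\ref{window}) rests on the published inputs (\ref{relic}) and (\ref{lhc}) and on a perturbative calculation whose errors are estimated, not bounded. It is a necessary condition. We have not computed the relic density inside it, nor imposed electroweak symmetry breaking or the Higgs mass, all of which can only narrow it. Wino and higgsino LSPs are not covered. The numbers in (\ref{final}) refer to the calculable vacua defined above and to $g^2=1/2$. Raising $g^2$ to 0.55 lowers the $E_7$ and $SO(16)$ entries of Table~\ref{groups} by factors of about 2 and 3, which leaves $E_7$ well ahead. Finally, $\zeta$ is a ratio of microscopic couplings and should not be identified with the effective Yukawa coupling of \cite{Talk}.

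In summary, a thermal bino in the BGW models fixes the beta function coefficient of the condensing group to be 5 or 6, and places the gravitino between 35 and 650 TeV. This excludes the previously preferred region and every pure gauge hidden sector. Sixteen groups remain, and the dark matter constraint sets the hierarchy of Yukawa couplings that each of them needs. None works with couplings that are all of one size. If the hierarchy is at most 200, the earlier list of five groups is reduced to $E_7$ alone, with no assumption about the representations of the hidden matter.

\section*{Acknowledgements}

The question studied here, and the idea of answering it with coannihilation, are due to A.~Birkedal-Hansen and B.~D.~Nelson \cite{Talk,BN}.

\end{document}
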